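\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=2.5cm,bottom=3cm,textwidth=460pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introproblem}{Problem}
\newtheorem*{introconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
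\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bone}{\mathbf 1}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\ots}{\cO^{\bt}_{\bs}}
\newcommand{\ores}{(\cO^{\bt}_{\bs})^{\mathrm{res}}}
\newcommand{\ox}{\otimes}
\newcommand{\tF}{\widetilde F}
\newcommand{\tE}{\widetilde E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sRes}{\mathsf{Res}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
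\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}

\title[Complex Rank Category $\cO$ via Lattices]{Parabolic Category $\cO$ in Complex Rank via Lattices in Deformed Tensor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wan's theorem that the parabolic categories $\cO$ defined in Deligne's categories are stable limits of classical parabolic categories $\cO$. Consequently they are constant along the facets of a hyperplane arrangement, and their multiplicities are products of values of parabolic Kazhdan--Lusztig polynomials. The proof does not need Wan's admissibility hypothesis, so it settles Wan's conjecture on every facet. We deform the highest weights over a power series ring and realize projective objects as pure sublattices of a tensor space. Their homomorphisms are then given by a single formula in a quotient of the degenerate affine Hecke algebra, which is the same in complex and in integer rank. No uniqueness theorem for categorifications is used.
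\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

Deligne's category $\cD_t$ plays the role of the representation category of $\GL_t$ when $t$ is not an integer \cite{DM}. Inside a product of such categories, Etingof \cite[Section 4]{Et} defined a parabolic category $\cO$ whose Levi blocks have non-integer sizes $\bt=(t_1,\dots,t_n)$. Once a character $\bs=(s_1,\dots,s_n)$ of the Levi subalgebra is fixed, one obtains a category $\ots$. Its Verma modules $\Delta(\bla)$ and simple modules $L(\bla)$ are indexed by the set $\Lambda$ of $2n$-tuples of partitions. As in integer rank, the first question concerns characters.

\begin{introproblem}[Etingof]
Determine the numbers $[\Delta(\bla):L(\bmu)]$.
\end{introproblem}

Wan \cite{Wan} found that the relevant coordinates on the parameter space are\footnote{These are the constants that govern Sections 5 and 6 of \cite{Wan}. The equation of the hyperplanes in Subsection 1.5 there has ceilings in place of these floors, which we take to be a misprint.}
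\[
\gamma_j:=s_{\lceil j/2\rceil}-(t_1+\dots+t_{\lfloor j/2\rfloor}),\qquad 1\le j\le 2n.
\]
Two points $(\bt,\bs)$ belong to the same \emph{facet} if they lie on the same hyperplanes $\gamma_i-\gamma_j=k$, where $k\in\ZZ$. The following conjecture concerns a subcategory $\ores\subset\ots$ that contains all Verma modules and all simple modules.

\begin{introconj}[Wan]
If two points with non-integer $t$-coordinates belong to the same facet, then their categories $\ores$ are equivalent, compatibly with the labels of simple and Verma modules.
\end{introconj}

\subsection*{Summary of Results}

Group the indices $1,\dots,2n$ into classes $\Gamma_1,\dots,\Gamma_r$ according to the value of $\gamma_j$ modulo $\ZZ$. A facet is \emph{admissible} if, within each class, the odd indices all come before the even ones or all come after them. The main theorem of \cite{Wan} identifies $\ores$ with a stable limit of classical categories on every admissible facet, and so answers both the problem and the conjecture there. We give a short proof of this theorem, in which admissibility plays no part.

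To a facet and a large integer $N$ we attach a Deligne tensor product $\cO_N=\cO^1_N\boxtimes\dots\boxtimes\cO^r_N$. Each factor is a sum of blocks of an ordinary parabolic category $\cO$. The simple objects of $\cO_N$ are indexed by a finite subset $\Lambda_N\subset\Lambda$, and these subsets exhaust $\Lambda$. Write $\bla^\ell=(\lambda_j)_{j\in\Gamma_\ell}$, and let $\hO=\hO^{\bt}_{\bs}$ be the version of $\ots$ in which composition multiplicities may be infinite.

\begin{introthm}\label{thm:main}
Assume that no $t_i$ is an integer.
\begin{enumerate}[\upshape(a)]
\item For any $\bla,\bmu\in\Lambda$ and all large $N$,
\[
[\Delta(\bla):L(\bmu)]=\prod_{\ell=1}^r\,[\Delta_N(\bla^\ell):L_N(\bmu^\ell)],
\]
where the $\ell$th factor is computed in $\cO_N^\ell$. This is a product of parabolic Kazhdan--Lusztig polynomials evaluated at $1$.
\item The category $\hO$ is a stable limit of the categories $\cO_N$ \textup(Definition \ref{defn:limit}\textup). Any two stable limits are related by a strongly equivariant equivalence that preserves the labels of simple and standard objects.
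\item Wan's conjecture holds on every facet. The same statement holds for $\ots$ and for $\hO^{\bt}_{\bs}$.
\end{enumerate}
\end{introthm}

On admissible facets, part (b) restricts to Wan's equivalence $\ores\simeq\cO^\Xi_\infty$; see Remark \ref{rem:wan}.

\subsection*{Detailed Discussion and Main Theorems}

The proof in \cite{Wan} rests on a uniqueness theorem for categorifications of tensor products of Fock spaces, which extends the theorem of Losev and Webster \cite{LW}. It uses categorical splitting, tilting objects for an auxiliary stratification, Heisenberg categories and a double centralizer theorem. Interpolated Jantzen formulas are then needed to show that $\ores$ satisfies the axioms. We use none of these results, nor the theorem of Losev and Webster, and we make no claim about abstract categorifications. Instead we compare modules with Verma flags directly.

\begin{introthm}\label{thm:window}
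Let $\hO^\Delta(\Lambda_N)$ be the category of modules with a finite filtration by Verma modules whose labels lie in $\Lambda_N$. There is an equivalence of exact categories
\[
\Phi_N\colon \hO^\Delta(\Lambda_N)\xrightarrow{\ \sim\ }\cO_N^\Delta
\]
onto the category of standardly filtered objects of $\cO_N$. It sends $\Delta(\bla)$ to $\Delta_N(\bla)$ and is strongly equivariant for the translation functors truncated to $\Lambda_N$.
\end{introthm}

Here is the idea. Replace $s_i$ by $s_i+iz$ and work over $R=\fk[[z]]$. Applying translation functors to one extremal Verma module gives a module $T$, whose endomorphism algebra $H$ is a quotient of a degenerate affine Hecke algebra. Over the fraction field $K$, the module $T_K$ is a direct sum of Verma modules and $H_K$ is a product of matrix algebras. For suitable polynomial idempotents $e\in H_K$, the lattices $P_e=T\cap eT_K$ are projective generators, and
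\[
\Hom(P_e,P_{f})=He\cap fH_K .
\]
The right side does not depend on whether the rank is an integer, and it factors over the classes $\Gamma_\ell$. This formula does the work that double centralizer theorems do in \cite{LW,Wan}. The linkage principle in complex rank comes out as a consequence.

Several ingredients come from earlier work. Truncation to a finite interval is the method of Brundan, Losev and Webster \cite{BLW}. Hirota \cite{Hi} recently applied it to products of two Fock spaces. Both papers take the uniqueness theorem of \cite{LW} as input. In integer rank, Brundan and Kleshchev \cite{BK} computed the endomorphisms of the undeformed module $T$ and related projectives to the permutation modules of Dipper, James and Mathas \cite{DJM}. Our lattices are modeled on those modules and on the inductive construction of projectives in \cite{LW}. Deformation to a semisimple situation is familiar from Soergel \cite{So} and Rouquier \cite{Ro}, and the separation of the classes $\Gamma_\ell$ follows Dipper and Mathas \cite{DiM}. The proof of Lemma \ref{lem:hecke} is the easy half of the commutation relation between $E$ and $F$, as in \cite{BSW}. The proof of Theorem \ref{thm:window} ends with the standardization argument of Dlab and Ringel \cite{DR}.

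Apart from general category theory, the results we quote are the basic facts on $\cD_t$ in Subsection \ref{ss:complex}, on classical category $\cO$ in Subsection \ref{ss:classical}, and on Hecke algebras in Subsection \ref{ss:hecke}.

\subsection*{Outline}

Section \ref{sec:setup} introduces the categories and a common labeling by abaci. Section \ref{sec:tensor} computes the algebra $H$. Section \ref{sec:lattices} constructs the lattices and proves Theorem \ref{thm:window}. Section \ref{sec:limit} passes to the limit and proves Theorem \ref{thm:main}.

\subsection*{Notation and Conventions}

\begin{itemize}
\item The ground field $\fk$ is algebraically closed of characteristic zero.
\item The content $\ct(\square)$ of a box is its column number minus its row number.
\item An \emph{ideal} in a poset is a downward closed subset. It is \emph{upper finite} if each of its elements lies below only finitely many of its elements.
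\item A \emph{flag} is a finite filtration whose sections are Verma (or standard) modules. For a set of labels $S$, we write $\cC^\Delta(S)$ for the exact category of objects of $\cC$ that have a flag with labels in $S$. A \emph{deflation} in it is a surjection whose kernel also lies in it.
\item We write $\cC[S]$ for the subcategory of objects whose simple subquotients have labels in $S$.
\item Formulas with basis vectors $v_a$ and matrix units $\mathsf e_{ab}$ abbreviate the corresponding compositions of evaluations, coevaluations and flips. They make sense in any symmetric tensor category.
\end{itemize}

\section{Parabolic Category \texorpdfstring{$\cO$}{O} in Complex and Integer Rank}\label{sec:setup}

This section describes the two families of categories that we compare and gives them the same labels.

\subsection{Complex Rank}\label{ss:complex}

For $t\notin\ZZ$, the category $\cD_t$ is a semisimple symmetric tensor category generated by an object $V_t$ of dimension $t$. Its simple objects $X(\alpha,\beta)$ are indexed by pairs of partitions, and $X(\alpha,\beta)^*=X(\beta,\alpha)$. The Lie algebra $\gl(V_t)=V_t\ox V_t^*$ acts naturally on every object. We use the Pieri rule and the eigenvalue of the Casimir element $C$; see \cite{CW,Et,EA}:
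\begin{equation}\label{eq:pieri}
V_t\ox X(\alpha,\beta)\cong\bigoplus_\square X(\alpha+\square,\beta)\oplus\bigoplus_\square X(\alpha,\beta-\square),
\qquad
C|_{X(\alpha,\beta)}=\sum_{\square\in\alpha\sqcup\beta}\bigl(t+2\ct(\square)\bigr).
\end{equation}

Fix $\bt,\bs\in\fk^n$ with all $t_i\notin\ZZ$. Put $\cL_i=\cD_{t_i}$, $V_i=V_{t_i}$, $\cL=\cL_1\boxtimes\dots\boxtimes\cL_n$ and $V=V_1\oplus\dots\oplus V_n$. The Lie algebra $\fg=\gl(V)$ decomposes as $\fu^-\oplus\fl\oplus\fu^+$, where $\fl=\bigoplus_i\gl(V_i)$ and $\fu^+=\bigoplus_{i<k}V_i\ox V_k^*$. Let $\fp=\fl\oplus\fu^+$. The simple objects of $\cL$ are $X(\bla)=\boxtimes_iX(\lambda_{2i-1},\lambda_{2i})$ for $\bla\in\Lambda$. We call $\bla$ a \emph{weight} of $M\in\Ind\cL$ if $X(\bla)$ occurs in $M$.

\begin{defn}
The category $\hO=\hO^{\bt}_{\bs}$ consists of the $\fg$-modules in $\Ind\cL$ on which $\fp$ acts locally finitely and each $\gl(V_i)$ acts by its natural action plus $s_i\tr$.
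\end{defn}

This is a Grothendieck category. By the usual arguments, the Verma module
\[
\Delta(\bla)=U(\fg)\ox_{U(\fp)}X(\bla)\cong\Sym(\fu^-)\ox X(\bla)
\]
has a unique simple quotient $L(\bla)$, and every nonzero module has some $L(\bla)$ as a subquotient. The multiplicity $[M:L]$ is the supremum of the number of sections isomorphic to $L$ over all finite filtrations of $M$. The subcategory $\ots$ consists of the modules whose multiplicities are all finite.

\subsection{Abaci and Partial Orders}

Number the classes $\Gamma_\ell$ in the order of their least elements. Put $g_\ell=\gamma_{\min\Gamma_\ell}$, and put $\sigma_j=\gamma_j-g_\ell\in\ZZ$ for $j\in\Gamma_\ell$. The classes $\Gamma_\ell$ and the integers $\sigma_j$ depend only on the facet.

We draw $\bla\in\Lambda$ on an abacus with $2n$ runners, each a copy of $\ZZ$. Runner $j$ carries beads at the positions
\[
\sigma_j+\lambda_{j,a}-a+1\quad(j\text{ odd}),\qquad \sigma_j-\lambda_{j,a}+a\quad(j\text{ even}),\qquad a\ge1 .
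\]
It has \emph{tier} $\lceil j/2\rceil$, and it has \emph{color} $\ell$ if $j\in\Gamma_\ell$. Since $\gamma_{2i-1}-\gamma_{2i}=t_i\notin\ZZ$,
\begin{equation}\label{eq:key}
\text{a runner is determined by its tier and its color.}
\end{equation}
A \emph{move} $\bla\to\bmu$ slides one bead from a position $b$ to a vacant position $b+1$. It adds a box to $\lambda_j$ for odd $j$ and removes one for even $j$, and in both cases $b=\sigma_j+(-1)^{j-1}\ct(\square)$. Thus $V_i\ox X(\bla)$ is the sum of the $X(\bmu)$ over all moves $\bla\to\bmu$ of tier $i$.

Let $n_{j,b}(\bla)$ be $(-1)^{j-1}$ times the number of boxes of $\lambda_j$ with $\sigma_j+(-1)^{j-1}\ct(\square)=b$. A move from $b$ on runner $j$ raises it by one. The \emph{linkage order} of \cite{Wan} is defined by declaring $\bmu\preceq\bla$ if
\[
\sum_{j\in\Gamma_\ell,\ j\le k}n_{j,b}(\bmu)\le\sum_{j\in\Gamma_\ell,\ j\le k}n_{j,b}(\bla)\qquad\text{for all }\ell,b,k,
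\]
with equality for $k=2n$. The category $\ores$ consists of the objects of $\ots$ whose composition factors have labels in a finitely generated $\preceq$-ideal.

We also need a cruder order. Declare $\bmu\lhd\bla$ if
\[
\sum_{j\le k}(-1)^{j-1}|\mu_j|\le\sum_{j\le k}(-1)^{j-1}|\lambda_j|\qquad\text{for all }k,
\]
with equality for $k=2n$ but not for every $k$. Summing over $\ell$ and $b$ shows that $\bmu\prec\bla$ implies $\bmu\lhd\bla$. If $\bmu\unlhd\bnu\unlhd\bla$, then each $|\nu_j|$ is at most the total number of boxes $|\bla|+|\bmu|$. So finitely generated ideals for either order are upper finite. By the Pieri rule, tensoring with $\fu^-$ strictly lowers weights for $\unlhd$, and tensoring with $\fu^+$ strictly raises them.

\subsection{Integer Rank}\label{ss:classical}

Fix $N>\max_j|\sigma_j|$ and call $W_N=\{1-N,\dots,N\}$ the \emph{window}. Let $\Lambda_N$ be the set of labels whose abacus agrees with that of the empty multipartition outside the window. Such a label is the same as a choice, for each $j$, of $m_j=N+(-1)^{j-1}\sigma_j$ positions in $W_N$.

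For each color $\ell$, let $V^\ell=\bigoplus_{j\in\Gamma_\ell}\fk^{m_j}$, and consider the parabolic category $\cO$ of $\gl(V^\ell)$ defined by this ordered decomposition. We draw an integral highest weight $\nu$ by putting a bead at $\nu_a-a+1$ on runner $j$ whenever the coordinate $a$ belongs to $\fk^{m_j}$. The weights with all beads in $W_N$ span a sum of blocks $\cO_N^\ell$. We put $\cO_N=\cO_N^1\boxtimes\dots\boxtimes\cO_N^r$. Its standard and simple objects $\Delta_N(\bla)$ and $L_N(\bla)$ are indexed by $\Lambda_N$.

We recall two classical facts; see \cite[Chapters 5, 7, 8 and 9]{Hum}. First, $\cO_N$ is a highest weight category for $\preceq$, and hence for $\unlhd$. Indeed, by the BGG theorem, a composition factor of a Verma module is reached by successive exchanges of two entries $\nu_a-a+1$ in which the larger entry goes to the later place. Such an exchange cannot increase the number of entries exceeding $b$ in an initial segment.

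Second, let $u\cdot\theta$ and $v\cdot\theta$ be parabolic highest weights, with $\theta+\rho$ dominant and the permutations $u,v$ as long as possible. By the Kazhdan--Lusztig conjecture \cite{BB,BrK},
\begin{equation}\label{eq:KL}
[\Delta_N(u\cdot\theta):L_N(v\cdot\theta)]=\sum_{w}\operatorname{sgn}(w)\,P_{wu,v}(1),
\end{equation}
where $w$ runs over the Weyl group of the Levi subalgebra. This is the value at $1$ of a parabolic Kazhdan--Lusztig polynomial \cite{Deo}. Multiplicities between different orbits vanish.

\section{Translation Functors and Deformed Tensor Space}\label{sec:tensor}

In this section and the next, $N$ is fixed and we treat two settings at once. The first is that of Subsection \ref{ss:complex}. The second is that of one Lie algebra $\gl(V^\ell)$. There we let $V_i=\fk^{m_j}$ if some $j\in\Gamma_\ell$ has tier $i$, and $V_i=0$ otherwise; this makes sense by \eqref{eq:key}. We take $\cL_i=\Rep\GL(V_i)$ and $s_i=0$, there is only one color, and $g_\ell$ is replaced by $0$. Objects of the second setting carry a superscript $\ell$ when the two are compared.

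In either setting, deleting the last tier gives a setting of the same kind for $V'=V_1\oplus\dots\oplus V_{n-1}$. We keep the numbers $g_\ell$ and $\sigma_j$, and mark its objects with primes.

\subsection{Deformation and Translation Functors}

Let $R=\fk[[z]]$ and $K=\fk((z))$. A \emph{deformed module} is a $\fg$-module in $\Ind\cL$ with a commuting action of $R$, on which $\gl(V_i)$ acts by its natural action plus $(s_i+iz)\tr$. The category $\cL$ itself is not deformed. Until the end of Section \ref{sec:lattices}, $\Delta(\bla)$ denotes the deformed Verma module induced from $X(\bla)\ox R$. We write $\overline M=M/zM$ and $M_K=K\ox_RM$.

Let $\cA$ be the exact category of deformed modules that have a flag with labels in $\Lambda_N$, and let $\overline\cA$ be its undeformed analog. An object of $\cA$ is finitely generated, and its multiplicity spaces are free of finite rank over $R$. Hence $\Hom(M,Y)$ is a lattice in $\Hom(M_K,Y_K)$ for $M,Y\in\cA$. Also $\End(\Delta(\bla))=R$.

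The \emph{residue} of a move from $b$ on a runner of color $\ell$ and tier $i$ is $g_\ell+b+iz$. By \eqref{eq:key}, the residue determines both the runner and $b$. This is the purpose of the deformation.

The functors $\tF=V\ox-$ and $\tE=V^*\ox-$ are biadjoint. They have natural endomorphisms
\[
x_M=\tfrac12(C_{V\ox M}-C_M-\dim V),\qquad y_M=\tfrac12(C_M-C_{V^*\ox M}-\dim V).
\]
Since $C$ commutes with all homomorphisms, $x$ and $y$ correspond to each other under both adjunctions. Explicitly, $x(v_c\ox m)=\sum_av_a\ox\mathsf e_{ca}m$. Let $\ind$ denote parabolic induction from $\gl(V')\oplus\gl(V_n)$ through the stabilizer of $V'$.

\begin{lem}\label{lem:translation}
For a $\gl(V')$-module $M'$ and a $\gl(V_n)$-module $Y$, there is a natural exact sequence
\begin{equation}\label{eq:ses}
0\to\ind\bigl((V'\ox M')\boxtimes Y\bigr)\to V\ox\ind(M'\boxtimes Y)\to\ind\bigl(M'\boxtimes(V_n\ox Y)\bigr)\to0,
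\end{equation}
on whose outer terms $x$ acts by $x_{M'}$ and by $x_Y-\dim V'$.

The module $\tF\Delta(\bla)$ has a flag with one section $\Delta(\bmu)$ for each move $\bla\to\bmu$. The module $\tE\Delta(\bmu)$ has a flag with one section $\Delta(\bla)$ for each move $\bla\to\bmu$. The operators $x$ and $y$ preserve these flags and act on each section by the residue of the move.
\end{lem}

\begin{proof}
The sequence and the flags come from the tensor identity and the Pieri rule. Let $m\in M'\boxtimes Y$. If $v_c\in V'$, the terms of $x(v_c\ox m)$ with $v_a\in V_n$ vanish, which gives the action on the left term. If $v_c\in V_n$, each term with $v_a\in V'$ equals $\mathsf e_{ca}(v_a\ox m)-v_c\ox m$. Modulo the left term, these add up to $-(\dim V')\,v_c\ox m$.

The element $C$ preserves all submodules and is a scalar on each Verma module. So the flags are preserved, and $x$ and $y$ act by the same scalar on the two sections attached to a move. By induction on $n$, it suffices to compute this scalar for a move of tier $n$. In complex rank, \eqref{eq:pieri} shows that $x_Y-s_n-nz$ equals $\ct(\square)$ for an added box and $-t_n-\ct(\square)$ for a removed box. After subtracting $\dim V'$ we get the residue. In integer rank, the usual Casimir eigenvalues give $\nu_a-a+1+nz$, which is again the residue.
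\end{proof}

Let $F^\ell\subset\tF$ and $E^\ell\subset\tE$ be the summands on which the generalized eigenvalues of $x$ and $y$, taken modulo $z$, lie in $g_\ell+\{1-N,\dots,N-1\}$. On any finite collection of modules with flags, the projections onto these summands are given by a polynomial over $R$, by the Chinese remainder theorem. By Lemma \ref{lem:translation}, $F^\ell$ performs and $E^\ell$ undoes the moves of color $\ell$ inside the window. They are therefore biadjoint exact endofunctors of $\cA$. The same definitions apply to $\overline\cA$ and commute with reduction modulo $z$.

The flip of $V\ox V$ gives an endomorphism $\tau$ of $\tF\tF$. We call an equivalence \emph{strongly equivariant} if it intertwines each $F^\ell$, together with the endomorphisms $x-g_\ell$ of $F^\ell$ and $\tau$ of $F^\ell F^\ell$. On $\cO_N$, the functor $F^\ell$ acts in the $\ell$th factor.

\subsection{The Hecke Algebra Action}\label{ss:hecke}

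The degenerate affine Hecke algebra $\cH_d=RS_d\ox R[x_1,\dots,x_d]$ has the relations $\tau_kx_{k+1}=x_k\tau_k+1$ and $\tau_kx_h=x_h\tau_k$ for $h\ne k,k+1$. It acts on $\tF^dM$ through $x$ and $\tau$, with the factors numbered starting from $M$ \cite{AS}. We recall the following from \cite[Chapter 3 and Section 5.3]{Kl}.
\begin{enumerate}[(H1)]
\item Symmetric polynomials are central. For a polynomial $q$ and $w\in S_d$, we have $qw\in w\,q^w+\sum_{w'<w}w'R[x_1,\dots,x_d]$, where $q^w$ is $q$ with permuted variables.
\item The elements $\phi_k=\tau_k(x_k-x_{k+1})+1$ satisfy the braid relations, so they define elements $\phi_w$. We have $\phi_k^2=1-(x_k-x_{k+1})^2$ and $\phi_wx_k=x_{w(k)}\phi_w$.
\item Over an algebraically closed field, a finite-dimensional simple module is determined by the multiset of joint eigenvalues of $x_1,\dots,x_d$. The same then holds for tensor products of such algebras.
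\end{enumerate}
If $w(k+1)=w(k)+1$, then $\phi_w\phi_k=\phi_{w(k)}\phi_w$. Canceling $x_k-x_{k+1}$ gives
\begin{equation}\label{eq:slide}
\phi_w\tau_k=\tau_{w(k)}\phi_w .
\end{equation}

Let $\bka\in\Lambda_N$ be the label whose beads in the window are as far left as possible. Every label in $\Lambda_N$ is reached from $\bka$ by moves inside the window, and $E^\ell\Delta(\bka)=0$. For $\bd\in\ZZ_{\ge0}^r$ define
\[
T_\bd:=(F^r)^{d_r}\cdots(F^1)^{d_1}\Delta(\bka).
\]
By (H1), the subalgebra $\cH_\bd=\cH_{d_1}\ox\dots\ox\cH_{d_r}$ acts on $T_\bd$. We normalize this action by subtracting $g_\ell$ from the polynomial generators of the $\ell$th factor.

Let $\bone_\ell$ be the $\ell$th unit vector. The numbers $g_\ell$ are distinct modulo $\ZZ$, so by (H2) the element $\phi_k$ is invertible wherever positions $k$ and $k+1$ have different colors. Moving the new factor past the colors greater than $\ell$ therefore gives an isomorphism
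\begin{equation}\label{eq:omega}
\omega=\phi_w\colon F^\ell T_\bd\xrightarrow{\ \sim\ }T_{\bd+\bone_\ell}.
\end{equation}
By (H2) and \eqref{eq:slide}, it turns $F^\ell(h)$, for $h\in\cH_\bd$, into the image of $h$ under the standard embedding $\cH_\bd\subset\cH_{\bd+\bone_\ell}$. It turns $x-g_\ell$ into the last polynomial generator of the $\ell$th factor. Likewise, $\omega\circ F^\ell(\omega)$ turns $\tau$ into the last transposition of the $\ell$th factor.

\begin{lem}\label{lem:hecke}
The map $\cH_\bd\to\End(T_\bd)$ is surjective, and $\Hom(T_\bd,T_\bc)=0$ for $\bc\ne\bd$.
\end{lem}

\begin{proof}
Put $F=\bigoplus_\ell F^\ell$, $E=\bigoplus_\ell E^\ell$ and $T_d=F^d\Delta(\bka)$. The algebra $\cH_d$ acts on $T_d$. We claim that for $d\ge1$ and $M\in\cA$,
\begin{equation}\label{eq:span}
\Hom(FM,T_d)\ \text{is spanned by the maps } h\circ F(g),\quad h\in\cH_d,\ g\in\Hom(M,T_{d-1}).
\end{equation}

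Let $Y=T_{d-1}$ and $f\colon FM\to FY$. Extend $f$ by zero to a map $V\ox M\to V\ox Y$, and write $f(v_c\ox m)=\sum_av_a\ox f_{ac}(m)$. Then
\[
f=\tF(\epsilon)\circ\tau\circ\tF(g),
\]
where $\epsilon\colon\tF\tE Y\to Y$ is evaluation and $g\colon M\to\tF\tE Y$ is the homomorphism $m\mapsto\sum_{a,c} v_a\ox v_c^*\ox f_{ac}(m)$. Choose a polynomial $p$ such that $p(x)$ and $p(y)$ are the projections onto $F$ and $E$ for all modules in this formula. Since $f=p(x)fp(x)$, naturality of $x$ lets us replace $\tau$ by $p(x_2)\,\tau\,p(x_2)$. By (H1), this element is $\tau\,p(x_1)p(x_2)$ plus a polynomial in $x_1,x_2$.

A monomial $x_2^kx_1^l$ contributes $x^k\circ F(\epsilon\circ x^l\circ g)$, which has the required form. For the remaining term, note that $p(x_1)p(x_2)$ commutes with $\tau$ and that $\epsilon\circ p(x)=\epsilon\circ\tF(p(y))$. So this term equals $F(\epsilon_0)\circ\tau\circ F(g_0)$, where $\epsilon_0\colon FEY\to Y$ and $g_0\colon M\to FEY$ are the components of $\epsilon$ and $g$. If $d=1$, it vanishes because $EY=0$. If $d>1$, induction gives $\epsilon_0=\sum_k h_k\circ F(g_k)$ with $h_k\in\cH_{d-1}$ and $g_k\colon EY\to T_{d-2}$. By naturality of $\tau$, the term is then
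\[
\sum_k h_k\tau_{d-1}\circ F\bigl(F(g_k)\circ g_0\bigr).
\]
This proves \eqref{eq:span}. Taking $M=T_{d-1}$ and inducting, we find that $\cH_d\to\End(T_d)$ is surjective.

Now we separate the colors. The category $\cL$ is graded with $V$ in degree one, so $\Hom(T_d,T_c)=0$ for $c\neq d$. Suppose that $\bd$ and $\bc$ both have sum $d$. Let $q_\bd$ and $q_\bc$ be polynomials that project $T_d$ onto $T_\bd$ and $T_\bc$. We have $q_\bc^wq_\bd=0$ on $T_d$ unless $\bc=\bd$ and $w\in S_{d_1}\times\dots\times S_{d_r}$. For any other $w$, (H1) rewrites $q_\bc wq_\bd$ in terms of shorter permutations. By induction on length, $q_\bc\cH_dq_\bd$ acts as zero if $\bc\ne\bd$, and acts through $\cH_\bd$ if $\bc=\bd$.
\end{proof}

\subsection{The Generic Fiber}

Write $H_\bd=\End(T_\bd)$. A \emph{path} of degree $\bd$ is a sequence of moves inside the window that starts at $\bka$ and consists of $d_1$ moves of color $1$, then $d_2$ moves of color $2$, and so on. Thus a path $\pi$ is a tuple $(\pi^1,\dots,\pi^r)$ of paths of one color each.

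By Lemma \ref{lem:translation}, $T_\bd$ has a flag, stable under all $x_k$, with one section for each path. The section for $\pi$ is the Verma module labeled by its endpoint, and the $x_k$ act on it through the residues of $\pi$. Different paths have different sequences of residues. Hence there are orthogonal idempotents $e_\pi\in H_{\bd,K}$, polynomial in the $x_k$ over $K$, with
\[
T_{\bd,K}=\bigoplus_\pi e_\pi T_{\bd,K},\qquad e_\pi T_{\bd,K}\cong\Delta(\bla)_K\ \text{ if $\pi$ ends at }\bla .
\]

\begin{prop}\label{prop:H}
The algebra $H_\bd$ in complex rank and the algebra $H^1_{d_1}\ox_R\dots\ox_RH^r_{d_r}$ in integer rank are the same quotient of $\cH_\bd$. Under this identification, $e_\pi=e_{\pi^1}\ox\dots\ox e_{\pi^r}$.
\end{prop}

\begin{proof}
The following holds in either setting. Symmetric polynomials in the variables of one color are central in $H_\bd$, by (H1) and Lemma \ref{lem:hecke}. They distinguish endpoints, because the multiset of residues of a path determines its endpoint. So there are no nonzero maps between the summands $\Delta(\bla)_K$ of $T_{\bd,K}$ for different $\bla$. It follows that
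\[
H_{\bd,K}=\prod_\bla\End_K(S^\bla),\qquad S^\bla:=\Hom(\Delta(\bla)_K,T_{\bd,K}).
\]
By Lemma \ref{lem:hecke} again, each $S^\bla$ is an absolutely simple $K\ox\cH_\bd$-module. It has a basis of joint eigenvectors indexed by the paths that end at $\bla$, with eigenvalues $b+iz$ read off from the moves.

The module $S^\bla$ in complex rank thus has the same joint eigenvalues as the product $\bigotimes_\ell S^{\bla^\ell}$ in integer rank. By (H3), they have the same annihilator. Both algebras in the statement are torsion-free, so each is the quotient of $\cH_\bd$ by the intersection of these annihilators. The idempotents agree because they are determined by joint eigenvalues.
\end{proof}

\section{Projective Lattices and the Finite Equivalence}\label{sec:lattices}

We now find projective generators inside the modules $T_\bd$, compute the maps between them, and deduce Theorem \ref{thm:window}.

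\subsection{Construction of the Lattices}

Let $\ba=(a_{\ell i})$ be an $r\times n$ matrix of nonnegative integers with row sums $\bd$. Let $e_\ba$ be the sum of the $e_\pi$ over the paths of degree $\bd$ with the following property: for all $\ell$ and $i$, the first $a_{\ell1}+\dots+a_{\ell i}$ moves of color $\ell$ have tier at most $i$. By Proposition \ref{prop:H}, $e_\ba$ is the tensor product of the idempotents attached to the rows of $\ba$.

\begin{defn}
We put $P_\ba:=T_\bd\cap e_\ba T_{\bd,K}$.
\end{defn}

In particular $P_0=\Delta(\bka)$. Only finitely many $P_\ba$ are nonzero, since paths have bounded length. Let $\bone_{\ell n}$ be the matrix unit in position $(\ell,n)$.

\begin{prop}\label{prop:projective}
The following statements hold in either setting.
\begin{enumerate}[\upshape(a)]
\item The modules $P_\ba$ and $T_\bd/P_\ba$ belong to $\cA$, and $\omega$ identifies $F^\ell P_\ba$ with $P_{\ba+\bone_{\ell n}}$.
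\item The functors $\Hom(P_\ba,-)$ on $\cA$ and $\Hom(\overline P_\ba,-)$ on $\overline\cA$ are exact. For $M\in\cA$, we have $\Hom(\overline P_\ba,\overline M)=\overline{\Hom(P_\ba,M)}$.
\item Let $\pi$ be a path ending at $\bla$ whose moves of each color come in weakly increasing order of tier. Let $a_{\ell i}$ be the number of its moves of color $\ell$ and tier $i$. Then $e_\pi P_\ba\cong\Delta(\bla)$, and $e_\pi\colon P_\ba\to e_\pi P_\ba$ is a deflation.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $n$. For $n=0$, the category $\cA$ consists of free $R$-modules of finite rank and there is nothing to prove. Write $\bla=(\bla',\bla_{(n)})$, where $\bla_{(n)}$ is the part of tier $n$.

\textbf{Step 1: an adjoint pair.} Define an exact functor $\sI\colon\cA'\to\cA$ by $\sI M'=\ind(M'\boxtimes X(\bka_{(n)}))$. It sends $\Delta'(\bla')$ to $\Delta(\bla',\bka_{(n)})$. For $M\in\cA$, let $\sRes\, M$ be the $\gl(V')$-module such that $(\sRes\, M)\boxtimes X(\bka_{(n)})$ is the $X(\bka_{(n)})$-isotypic part of $M$ with respect to $\cL_n$. The functor $\sRes$ is exact because $\cL_n$ is semisimple.

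Grade $\cL_n$ with $V_n$ in degree one. For $\bla\in\Lambda_N$, the degree of $X(\bla_{(n)})$ is at least that of $X(\bka_{(n)})$, with equality only if $\bla_{(n)}=\bka_{(n)}$. Moreover,
\[
\Delta(\bla)\cong\Sym(V_n\ox V'^*)\ox\bigl(\Delta'(\bla')\boxtimes X(\bla_{(n)})\bigr).
\]
So $\sRes\,\Delta(\bla)$ is $\Delta'(\bla')$ if $\bla_{(n)}=\bka_{(n)}$ and is zero otherwise. In particular, $\sRes$ maps $\cA$ to $\cA'$. The nilradical $V'\ox V_n^*$ lowers the degree, so it kills the $X(\bka_{(n)})$-isotypic part of every $M\in\cA$. By Frobenius reciprocity, $\sRes$ is right adjoint to $\sI$. The same holds modulo $z$, and both functors commute with reduction.

\textbf{Step 2: proof of (a).} Suppose first that the last column of $\ba$ is zero, and let $\ba'$ consist of the other columns. The sequence \eqref{eq:ses} gives natural embeddings $\sI F'^\ell M'\subset F^\ell\,\sI M'$ that commute with $x$ and have cokernels in $\cA$. Iterating, we obtain
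\[
\sI P'_{\ba'}\subset\sI T'_\bd\subset T_\bd
\]
with quotients in $\cA$. For each path $\pi$ that avoids tier $n$, the module $\sI(e_\pi T'_{\bd,K})$ lies in $e_\pi T_{\bd,K}$. They are equal, since both are isomorphic to the same Verma module and its multiplicity spaces are finite-dimensional. Hence $\sI P'_{\ba'}$ has generic fiber $e_\ba T_{\bd,K}$. As $T_\bd/\sI P'_{\ba'}$ is torsion-free, $\sI P'_{\ba'}=P_\ba$.

Next suppose that $P_\ba$ and $T_\bd/P_\ba$ lie in $\cA$. Then $\omega$ embeds $F^\ell P_\ba$ in $T_{\bd+\bone_\ell}$ with quotient in $\cA$. The generic fiber of the image is cut out by the conditions for $\ba$, with no condition on the last move of color $\ell$. These are the conditions for $\ba+\bone_{\ell n}$, so the image is $P_{\ba+\bone_{\ell n}}$. This proves (a), and shows that in general
\begin{equation}\label{eq:recursion}
P_\ba\cong(F^r)^{a_{rn}}\cdots(F^1)^{a_{1n}}\,\sI P'_{\ba'}.
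\end{equation}

\textbf{Step 3: proof of (b).} By \eqref{eq:recursion} and adjunction,
\[
\Hom(P_\ba,M)\cong\Hom\bigl(P'_{\ba'},\ \sRes\,(E^1)^{a_{1n}}\cdots(E^r)^{a_{rn}}M\bigr).
\]
The same formula holds on $\overline\cA$, compatibly with reduction. So (b) follows by induction.

\textbf{Step 4: proof of (c).} It is enough to find a deflation $\psi\colon P_\ba\to\Delta(\bla)$ that turns the $x_k$ into the eigenvalues of $\pi$. Indeed, $\psi_K$ then factors through $e_\pi$, and the induced surjection $e_\pi T_{\bd,K}\to\Delta(\bla)_K$ is an isomorphism. Thus $\psi$ and $e_\pi$ have the same kernel on $P_\ba$.

By induction we have such a deflation for the part of $\pi$ below tier $n$, and we apply $\sI$ to it. We then add the moves of tier $n$ one at a time. Let $\bmu\to\bnu$ be such a move, of color $\ell$. For $\tF\Delta(\bmu)$, the right term of \eqref{eq:ses} is a direct sum of Verma modules, one of which is $\Delta(\bnu)$. This gives a deflation $F^\ell\Delta(\bmu)\to\Delta(\bnu)$ that turns $x$ into the residue of the move. We compose it with $F^\ell$ of the previous deflation and use (a).
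\end{proof}

\subsection{Homomorphisms}

\begin{prop}\label{prop:hom}
If $\ba$ and $\bb$ have different row sums, then $\Hom(P_\ba,P_\bb)=0$. If both have row sums $\bd$, then
\begin{equation}\label{eq:hom}
\Hom(P_\ba,P_\bb)=H_\bd\,e_\ba\cap e_\bb H_{\bd,K},
\end{equation}
and composition is multiplication in $H_{\bd,K}$. For $\pi$, $\ba$ and $\bla$ as in Proposition \ref{prop:projective}\textup{(c)},
\begin{equation}\label{eq:homverma}
\Hom(P_\bb,\Delta(\bla))=e_\pi\Hom(P_\bb,P_\ba).
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:hecke}, since $(P_\ba)_K$ is a summand of $T_{\bd,K}$.

We show next that every map $P_\ba\to T_\bd$ extends to $T_\bd$. Put $E_\bd=(E^1)^{d_1}\cdots(E^r)^{d_r}$. Then $\Hom(-,T_\bd)=\Hom(E_\bd\,-,\Delta(\bka))$ on $\cA$. Consider the exact sequence
\[
0\to E_\bd P_\ba\to E_\bd T_\bd\to E_\bd(T_\bd/P_\ba)\to0
\]
in $\cA$. Its terms have the same total degree as $X(\bka)$, and $\bka$ is the only label in $\Lambda_N$ of that degree. So their flags involve only $\Delta(\bka)=P_0$. The sequence therefore splits, by Proposition \ref{prop:projective}(b), and the extension exists.

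Thus every map $P_\ba\to P_\bb$ is the restriction of some $h\in H_\bd$. This restriction determines and is determined by $he_\ba$. It takes values in $P_\bb=T_\bd\cap e_\bb T_{\bd,K}$ exactly when $he_\ba\in e_\bb H_{\bd,K}$. This proves \eqref{eq:hom}. Formula \eqref{eq:homverma} follows from parts (b) and (c) of Proposition \ref{prop:projective}.
\end{proof}

\begin{ex}
Take $\gl_2$ with two runners, one bead on each, and window $\{0,1\}$. There are two paths of length one, with residues $z$ and $2z$. So $H_1=\{(u,v)\in R^2: u\equiv v \bmod z\}$. The two idempotents $e_\ba$ are $e=(1,0)$ and $1$, and the four spaces \eqref{eq:hom} are $Re$, $Re$, $zRe$ and $H_1$. Modulo $z$, we recover the five-dimensional algebra that describes the principal block for $\mathfrak{sl}_2$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:window}}

In either setting, put $P=\bigoplus_\ba P_\ba$ and $A=\End(P)$. We compare complex rank with the $r$ settings in integer rank.

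The space \eqref{eq:hom} is the intersection of the lattice $H_\bd e_\ba$ with a subspace of its generic fiber. Such an intersection is a direct summand of the lattice, so its formation commutes with tensor products over $R$. Choose a path $\pi$ as in Proposition \ref{prop:projective}(c) for each $\bla$, and use its components $\pi^\ell$ in integer rank. Propositions \ref{prop:H} and \ref{prop:hom} then give compatible isomorphisms of algebras and modules
\begin{equation}\label{eq:compare}
A\cong\bigotimes_\ell A^\ell,\qquad \Hom(P,\Delta(\bla))\cong\bigotimes_\ell\Hom\bigl(P^\ell,\Delta(\bla^\ell)\bigr).
\end{equation}
By Proposition \ref{prop:projective}(b), they persist modulo $z$.

In either setting, Proposition \ref{prop:projective} and the horseshoe lemma show that every $M\in\overline\cA$ fits into an exact sequence
\[
0\to M_1\to Q\to M\to0
\]
in $\overline\cA$, with $Q$ a finite sum of modules $\overline P_\ba$. The functor $\Hom(\overline P,-)$ from $\overline\cA$ to right $\overline A$-modules is exact, and it is fully faithful on such sums $Q$. Using presentations, it is therefore fully faithful on $\overline\cA$. It is also bijective on $\Ext^1$, because on both sides $\Ext^1(M,-)$ is the cokernel of $\Hom(Q,-)\to\Hom(M_1,-)$. By induction on the length of a flag, it is an equivalence of exact categories onto the modules filtered by the $\Hom(\overline P,\overline{\Delta(\bla)})$.

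In integer rank, $\overline P{}^\ell$ is a projective generator of $\cO_N^\ell$. Indeed, in a highest weight category every object with a flag is the target of a deflation from a projective. For $\overline P{}^\ell$ this deflation splits, by Proposition \ref{prop:projective}(b). Also, $\overline P{}^\ell$ maps onto every Verma module of $\cO^\ell_N$. Now \eqref{eq:compare} identifies the category of finite-dimensional right $\overline A$-modules with $\cO_N$, and $\Hom(\overline P,\overline{\Delta(\bla)})$ with $\Delta_N(\bla)$. This defines the equivalence $\Phi_N$.

It remains to check equivariance. By Proposition \ref{prop:projective}(a), $F^\ell$ takes $P_\ba$ to $P_{\ba+\bone_{\ell n}}$. By the discussion after \eqref{eq:omega}, it acts on morphisms through the embedding $\cH_\bd\subset\cH_{\bd+\bone_\ell}$, while $x-g_\ell$ and $\tau$ act through the last generators of the $\ell$th factor. This description is the same on both sides of \eqref{eq:compare}. So we have isomorphisms $\Phi_NF^\ell\cong F^\ell\Phi_N$ on the modules $\overline P_\ba$, compatible with $x-g_\ell$ and $\tau$. Since the functors are exact, these isomorphisms extend to $\overline\cA$ by taking presentations. \qed

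\section{Multiplicities and Stable Limits}\label{sec:limit}

We return to undeformed modules in complex rank. We first use $\Phi_N$ to transport projective covers from $\cO_N$ to truncations of $\hO$. We then show that the equivalences for different $N$ can be assembled into one.

\subsection{Projectives and Multiplicities}

For a finitely generated $\unlhd$-ideal $J\subset\Lambda$, let $\hO\langle J\rangle$ be the category of modules whose weights all lie in $J$. It contains $\Delta(\bla)$ for $\bla\in J$. Every finitely generated module lies in some $\hO\langle J\rangle$, because it is generated over $\fu^-$ by a $\fp$-submodule of finite length.

\begin{lem}\label{lem:cover}
Let $J$ be a finitely generated $\unlhd$-ideal, let $\bla\in J$, and suppose that $\Lambda_N$ contains $S=\{\bmu\in J:\bmu\unrhd\bla\}$. Then $L(\bla)$ has a projective cover $P_J(\bla)$ in $\hO\langle J\rangle$. It lies in $\hO^\Delta(S)$, and $\Phi_NP_J(\bla)$ is the projective cover of $L_N(\bla)$ in $\cO_N[J]$.
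\end{lem}

\begin{proof}
We start from the truncated projectives of Rocha-Caridi and Wallach \cite{RW}. For $\bmu\in S$, the isotypic components of $U(\fp)\ox_{U(\fl)}X(\bmu)$ with labels outside $J$ form a $\fp$-submodule. The quotient by it has finite length. Inducing this quotient to $\fg$ gives a module $Q(\bmu)\in\hO^\Delta(S)$ with a deflation onto $\Delta(\bmu)$. It represents the exact functor $\Hom_\cL(X(\bmu),-)$ on $\hO\langle J\rangle$, so it is projective there.

The projective cover of $L_N(\bla)$ in $\cO_N[J]$ has a flag with labels in $S$ and top section $\Delta_N(\bla)$. Let $P$ be its preimage under $\Phi_N$. Then $P$ has a local endomorphism algebra and maps onto $\Delta(\bla)$. Moreover, $\Ext^1(P,\Delta(\bmu))=0$ for all $\bmu\in S$. By the horseshoe lemma, there is a deflation in $\hO^\Delta(S)$ from a finite sum of modules $Q(\bmu)$ onto $P$. It splits, so $P$ is projective in $\hO\langle J\rangle$, and is the required cover.
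\end{proof}

As usual, it follows that $[M:L(\bla)]=\dim\Hom(P_J(\bla),M)$ for $M\in\hO\langle J\rangle$. It also follows that the $P_J(\bla)$ generate $\hO\langle J\rangle$, since every nonzero module has a simple subquotient.

\begin{cor}\label{cor:mult}
If $N>|\bla|+|\bmu|+\max_j|\sigma_j|$, then $[\Delta(\bla):L(\bmu)]=[\Delta_N(\bla):L_N(\bmu)]$. In particular, this number vanishes unless $\bmu\preceq\bla$.
\end{cor}

\begin{proof}
Both sides vanish unless $\bmu\unlhd\bla$. In that case, let $J$ be the $\unlhd$-ideal generated by $\bla$. The bound on $N$ puts the interval from $\bmu$ to $\bla$ inside $\Lambda_N$. Now apply $\Phi_N$ to $\Hom(P_J(\bmu),\Delta(\bla))$.
\end{proof}

\begin{cor}\label{cor:linkage}
Let $I$ be an upper finite $\preceq$-ideal and let $\bla\in I$. Then $L(\bla)$ has a projective cover in $\hO[I]$. It has a flag with top section $\Delta(\bla)$ and other sections $\Delta(\bmu)$ with $\bla\prec\bmu\in I$. These covers are compact generators of $\hO[I]$.
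\end{cor}

\begin{proof}
Let $J$ be any finitely generated $\unlhd$-ideal that contains the finite set $S=\{\bmu\in I:\bmu\succeq\bla\}$, and take $N$ large. Since $\cO_N$ is a highest weight category for $\preceq$, the projective $\Phi_NP_J(\bla)$ has a flag with top section $\Delta_N(\bla)$ and other labels $\succ\bla$. We can arrange that the labels outside $I$ are at the bottom. Transporting back, we get an exact sequence
\[
0\to Y\to P_J(\bla)\to P\to0,
\]
where $Y$ has a flag with labels outside $I$, and $P\in\hO^\Delta(S)$ has a flag of the stated form.

We have $P\in\hO[I]$ by Corollary \ref{cor:mult}, and $Y$ has no nonzero map to an object of $\hO[I]$. So $P$ is the projective cover of $L(\bla)$ in $\hO[I]\cap\hO\langle J\rangle$. If we enlarge $J$, the new cover still has its labels in $S$. It therefore lies in the smaller category and is isomorphic to the old one. Since $P$ is finitely generated and every finitely generated module lies in some $\hO\langle J\rangle$, the module $P$ is compact and projective in $\hO[I]$. These covers generate for the same reason as before.
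\end{proof}

\subsection{Uniqueness of Stable Limits}

Fix a chain $I_1\subset I_2\subset\cdots$ of upper finite $\preceq$-ideals with union $\Lambda$. For instance, one may take finitely generated ideals.

\begin{defn}\label{defn:limit}
A \emph{stable limit} of the categories $\cO_N$ is a Grothendieck category $\cC$ with simple objects $L(\bla)$, $\bla\in\Lambda$. It is equipped with exact, colimit preserving endofunctors $F^1,\dots,F^r$, and with an endomorphism of each $F^\ell$ and of each $F^\ell F^\ell$. We require the following.
\begin{enumerate}[(L1)]
\item Every object is the union of its subobjects that lie in the categories $\cC[I_m]$.
\item For $\bla\in I_m$, the object $L(\bla)$ has projective covers $\Delta(\bla)$ in $\cC[\{\bmu\preceq\bla\}]$ and $P_m(\bla)$ in $\cC[I_m]$. The $P_m(\bla)$ are compact generators of $\cC[I_m]$. Each has a flag with top section $\Delta(\bla)$ and other sections $\Delta(\bmu)$ with $\bla\prec\bmu\in I_m$.
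\item The functors $F^\ell$ preserve objects with flags. For every finite $S\subset\Lambda$ and all large $N$, there is an equivalence of exact categories $\cC^\Delta(S)\simeq\cO_N^\Delta(S)$ that preserves the labels of standard objects. It is strongly equivariant on the objects whose images under the $F^\ell$ stay in $\cC^\Delta(S)$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:wan}
Condition (L2) says that $\cC[I_m]$ is the category of all modules over a locally unital algebra whose locally finite-dimensional modules form an upper finite highest weight category \cite{BS}. For convex $S$, the category $\cC^\Delta(S)$ is that of standardly filtered objects in the highest weight subquotient with poset $S$. So (L3) says that the finite subquotients of $\cC$ are eventually those of $\cO_N$.

For an admissible facet, the category $\cO^\Xi_\infty$ of \cite[Subsections 3.6 and 4.4]{Wan} is built from a tower of such algebras, whose finite truncations are subquotients of the $\cO_N$. All modules over the algebras in this tower, together with their increasing unions, form a stable limit $\cC$. The category $\cO^\Xi_\infty$ consists of the objects that have finite multiplicities and lie in some $\cC[I_m]$. The same conditions cut out $\ores$ in the form in which it is compared with $\cO^\Xi_\infty$ in \cite[Subsections 5.5 and 6.2]{Wan}. That form allows an object to meet infinitely many blocks, unlike the definition by finitely generated ideals. A label preserving equivalence respects both forms, since each is a condition on multiplicities.
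\end{rem}

\begin{prop}\label{prop:glue}
Any two stable limits $\cC$ and $\cC'$ are related by a strongly equivariant equivalence that preserves the labels of simple and standard objects.
\end{prop}

\begin{proof}
Consider the countable set of symbols $wP_m(\bla)$, where $w$ is a word in $F^1,\dots,F^r$. Computing morphisms in $\cC$ and in $\cC'$ gives two categories $\cB$ and $\cB'$ with these symbols as objects. Their morphism spaces are finite-dimensional, by (L3). For a finite set $Z$ of symbols, let $\Iso(Z)$ be the set of linear isomorphisms $\cB|_Z\to\cB'|_Z$ that fix the objects and respect the functors $F^\ell$ and their given endomorphisms, wherever these are defined within $Z$.

\textbf{Step 1: $\Iso(Z)$ is nonempty.} For a large finite set $S$, condition (L3) gives an equivalence $\Psi\colon\cC^\Delta(S)\to\cC'^\Delta(S)$, equivariant on all objects used to form the symbols in $Z$. The object $\Psi P_m(\bla)$ is indecomposable and maps onto $\Delta'(\bla)$. It has no extensions by objects of $\cC'^\Delta(S\cap I_m)$. So its map to $\Delta'(\bla)$ lifts to $P'_m(\bla)$. The lift is surjective because $P'_m(\bla)$ is a projective cover. It therefore splits and is an isomorphism. These isomorphisms induce isomorphisms $\Psi(wP_m(\bla))\cong wP'_m(\bla)$, and so an element of $\Iso(Z)$.

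\textbf{Step 2: a compatible choice.} The set $\Iso(Z)$ is a torsor under the group $G(Z)$ of such automorphisms of $\cB|_Z$. This is a linear algebraic group, and restriction to a smaller set is a homomorphism of algebraic groups. Exhaust the symbols by finite sets $Z_1\subset Z_2\subset\cdots$. For fixed $k$, the images of the $G(Z_h)$ in $G(Z_k)$ form a descending chain of closed subgroups, which stabilizes. The images of the $\Iso(Z_h)$ in $\Iso(Z_k)$ are nested orbits of these subgroups, so they stabilize too. By the Mittag-Leffler criterion, $\varprojlim\Iso(Z_k)$ is nonempty. An element of it is an isomorphism $\theta\colon\cB\to\cB'$ that respects the $F^\ell$ and their endomorphisms.

\textbf{Step 3: extension to $\cC$.} By (L2) and Morita theory, $\theta$ gives equivalences $G_m\colon\cC[I_m]\to\cC'[I_m]$ characterized by
\[
\Hom(P'_m(\bla),G_mM)=\Hom(P_m(\bla),M).
\]
This formula shows that $G_m$ agrees with $\theta$ on every symbol whose two realizations lie in $\cC[I_m]$ and $\cC'[I_m]$. In particular, $G_{m+1}$ agrees with $G_m$ on the generators $P_m(\bla)$, and hence extends $G_m$. By (L1), the $G_m$ assemble into an equivalence $G\colon\cC\to\cC'$ that extends $\theta$. It preserves the labels of the $P_m(\bla)$, and therefore those of simple and standard objects.

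Finally, $GF^\ell$ and $F^\ell G$ preserve colimits and are isomorphic on $\cB$, compatibly with the given endomorphisms. The objects of $\cB$ generate $\cC$, so they are dense by the Gabriel--Popescu theorem \cite{GP}. The isomorphisms thus extend uniquely to $\cC$, with the same compatibility.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (a) follows from Corollary \ref{cor:mult} and formula \eqref{eq:KL}, because multiplicities in a Deligne tensor product are products of multiplicities in the factors.

For (b), note that every finitely generated module in $\hO$ is a quotient of a module with a flag, by Lemma \ref{lem:cover}. Together with Corollary \ref{cor:mult}, this gives (L1). It also shows that $x$ acts locally finitely on $V\ox M$ for every $M\in\hO$. Let $F^\ell M$ now be the summand with generalized eigenvalues in $g_\ell+\ZZ$, equipped with $x-g_\ell$ and $\tau$. Condition (L2) is Corollary \ref{cor:linkage}, applied to $I_m$ and to principal ideals. For finite $S$ and large $N$, every move that starts from a label in $S$ takes place inside the window. So on $\hO^\Delta(S)$ the functor $F^\ell$ agrees with its truncation, and (L3) follows from Theorem \ref{thm:window}. Thus $\hO$ is a stable limit. Uniqueness is Proposition \ref{prop:glue}.

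For (c), the order $\preceq$ and the categories $\cO_N$ are defined in terms of the classes $\Gamma_\ell$ and the integers $\sigma_j$, which depend only on the facet. By (b), two points of a facet therefore have equivalent categories $\hO$, with matching labels of simple and Verma modules. The equivalence preserves composition multiplicities, so it restricts to $\ots$ and to $\ores$. \qed

\begin{thebibliography}{BLW}

\bibitem[AS]{AS} T.~Arakawa and T.~Suzuki, \emph{Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998).

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\fg$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981).

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Schur--Weyl duality for higher levels}, Selecta Math. \textbf{14} (2008).

\bibitem[BLW]{BLW} J.~Brundan, I.~Losev and B.~Webster, \emph{Tensor product categorifications and the super Kazhdan--Lusztig conjecture}, Int. Math. Res. Not. (2017).

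\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Heisenberg and Kac--Moody categorification}, Selecta Math. \textbf{26} (2020).

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. \textbf{293} (2024).

\bibitem[BrK]{BrK} J.-L.~Brylinski and M.~Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic systems}, Invent. Math. \textbf{64} (1981).

\bibitem[CW]{CW} J.~Comes and B.~Wilson, \emph{Deligne's category $\underline{\mathrm{Rep}}(GL_\delta)$ and representations of general linear supergroups}, Represent. Theory \textbf{16} (2012).

\bibitem[DM]{DM} P.~Deligne and J.~Milne, \emph{Tannakian categories}, in Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Deo]{Deo} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra \textbf{111} (1987).

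\bibitem[DJM]{DJM} R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998).

\bibitem[DiM]{DiM} R.~Dipper and A.~Mathas, \emph{Morita equivalences of Ariki--Koike algebras}, Math. Z. \textbf{240} (2002).

\bibitem[DR]{DR} V.~Dlab and C.~M.~Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, in London Math. Soc. Lecture Note Ser. \textbf{168}, Cambridge Univ. Press, 1992.

\bibitem[EA]{EA} I.~Entova-Aizenbud, \emph{Categorical actions and multiplicities in the Deligne category $\underline{\mathrm{Rep}}(GL_t)$}, J. Algebra \textbf{504} (2018).

\bibitem[Et]{Et} P.~Etingof, \emph{Representation theory in complex rank, II}, Adv. Math. \textbf{300} (2016).

\bibitem[GP]{GP} P.~Gabriel and N.~Popescu, \emph{Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris \textbf{258} (1964).

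\bibitem[Hi]{Hi} S.~Hirota, \emph{A proof of the Jung--Kim conjecture on the centers of walled Brauer algebras}, arXiv:2610.21576 (2026).

\bibitem[Hum]{Hum} J.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.

\bibitem[Kl]{Kl} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge Tracts in Math. \textbf{163}, Cambridge Univ. Press, 2005.

\bibitem[LW]{LW} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of irreducible categorifications}, Selecta Math. \textbf{21} (2015).

\bibitem[RW]{RW} A.~Rocha-Caridi and N.~Wallach, \emph{Projective modules over graded Lie algebras I}, Math. Z. \textbf{180} (1982).

\bibitem[Ro]{Ro} R.~Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990).

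\bibitem[Wan]{Wan} H.~Wan, \emph{Parabolic category $\cO$ in complex rank via Fock space tensor product categorifications}, arXiv:2512.08312 (2025).

\end{thebibliography}

\end{document}
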